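\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BW}{{\mathbb W}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\FL}{{\mathfrak L}}
\newcommand{\Fc}{{\mathfrak c}}
\newcommand{\Fm}{{\mathfrak m}}
\newcommand{\Fo}{{\mathfrak o}}
\newcommand{\Fp}{{\mathfrak p}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\RM}{{\mathrm M}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\sgn}{{\mathrm{sgn}}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
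\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Optimal Bounds for Fourier Kernels on $\GL_1$]
{Optimal Bounds for the Fourier Kernels on $\GL_1$ attached to Local Langlands Gamma Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field and $\pi$ an irreducible representation of $\GL_n(F)$. D. Jiang and Z. Luo attached to $\pi$ a Fourier operator on $\GL_1$, and showed that on test functions it is a Hankel transform with a smooth kernel $k_{\pi,\psi}$. We prove that $|k_{\pi,\psi}(x)|\leq C(1+|x|_F)^{1/(n+1)}$ for every unitary $\pi$, every $n$ and every local field $F$, of any characteristic, with an absolute constant $C$. For each $F$ and each $n$ the exponent is the best possible. It follows that for generic unitary $\pi$ the Hankel formula holds, with absolute convergence, on the whole $\pi$-Schwartz space. For tempered $\pi$ we also obtain a uniform Hausdorff--Young inequality with optimal weights.
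\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Let $F$ be a local field with its standard additive character $\psi$. Let $G$ be an $F$-split reductive group and $\rho\colon G^\vee(\BC)\to\GL_n(\BC)$ a representation of its dual group. Once an irreducible representation $\sigma$ of $G(F)$ is given a Langlands parameter, composition with $\rho$ produces an irreducible representation $\pi=\pi(\sigma,\rho)$ of $\GL_n(F)$. In their approach to automorphic $L$-functions through Poisson summation on $\GL_1$, D. Jiang and Z. Luo (\cite{JL21}) attach to these data a Schwartz space $\CS_{\sigma,\rho}(F^\times)=\CS_\pi(F^\times)$ and a Fourier operator $\CF_{\sigma,\rho,\psi}=\CF_{\pi,\psi}$. When $F$ has characteristic zero, their main local theorem (\cite[Theorem 1.3]{JL22}) provides a smooth function $k_{\sigma,\rho,\psi}=k_{\pi,\psi}$ on $F^\times$ such that
\begin{equation}\label{hankel}
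\CF_{\pi,\psi}(\phi)(x)=\int_{F^\times}k_{\pi,\psi}(xy)\phi(y)\ud^\times y
\end{equation}
for $\phi\in\CC_c^\infty(F^\times)$. It also expresses $\gamma(s,\pi\times\chi,\psi)$ as a regularized Mellin transform of $k_{\pi,\psi}$. It gives no estimate for the kernel.

The size of the kernel is understood when $|x|_F$ is large in terms of $\pi$. For generic $\pi$, the operator $\CF_{\pi,\psi}$ is the local transform in the Voronoi formula, by D. Jiang and Z. Li (\cite{JLi23}) and by Z. Shen and H. Wu (\cite{SW26}). Over $\BR$ and $\BC$, the asymptotic formulae of Z. Qi (\cite{Q20}) give $k_{\pi,\psi}(x)=O_\pi(|x|_F^{1/2n})$ at infinity for unitary $\pi$. Over a non-Archimedean field, Shen and Wu determine the kernel beyond a threshold that depends on conductors; there it depends only on the central character. For unramified $\pi$ one meets hyper-Kloosterman sums, whose size was found by W. Sawin (\cite{Sa22}). In characteristic $p$, with $n$ a power of $p$, his sums already exhibit the exponent $\frac1{n+1}$.

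When $\pi$ varies with $x$, stationary points coalesce and the exponent $\frac1{2n}$ fails. The classical example is the discrete series of $\GL_2(\BR)$. Its kernels are multiples of $\sqrt x\,J_l(4\pi\sqrt x)$, and the sharp estimate that is uniform in $l$ is L. J. Landau's $|J_l(y)|\leq cy^{-1/3}$ (\cite{La00}). We prove the corresponding estimate in every rank and over every local field.

\begin{thm}[Uniform Local Theory]\label{thm:main}
There are absolute constants $C,c>0$ with the following properties. Let $F$ be any local field and $\pi$ any irreducible unitary representation of $\GL_n(F)$.
\begin{enumerate}
\item For all $x\in F^\times$,
\[
|k_{\pi,\psi}(x)|\leq C\,(1+|x|_F)^{\frac1{n+1}}.
\]
If $\pi$ is tempered, then $|k_{\pi,\psi}(x)|\leq C|x|_F^{\frac1{n+1}}$ for all $x\in F^\times$.
\item The operator $\CF_{\pi,\psi}$ extends from $\CC_c^\infty(F^\times)$ to a unitary operator on $L^2(F^\times)$. Formula \eqref{hankel} holds, with absolute convergence, for every $\phi\in L^2(F^\times)$ such that $(1+|y|_F)^{\frac1{n+1}}\phi(y)$ is integrable. If $\pi$ is generic, it holds for every $\phi\in\CS_\pi(F^\times)$.
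\item If $\pi$ is tempered, $1\leq p\leq2$ and $\frac1p+\frac1{p'}=1$, then for $\phi\in\CC_c^\infty(F^\times)$,
\[
\big\||x|_F^{-\theta}\CF_{\pi,\psi}(\phi)\big\|_{p'}\leq C^{\frac2p-1}\big\||x|_F^{\theta}\phi\big\|_p,
\qquad \theta=\frac{1}{n+1}\Big(\frac2p-1\Big).
\]
\item If $\pi$ is tempered, $\chi$ is unitary and $\frac1{n+1}<\Re(s)<\frac12$, then
\[
\gamma(\tfrac12+s,\pi\times\chi,\psi)=\int_{F^\times}k_{\pi,\psi}(x)\chi^{-1}(x)|x|_F^{-s}\ud^\times x,
\]
and the integral converges absolutely.
\item For every $F$ and every $n\geq2$,
\[
\limsup_{|x|_F\to\infty}\ \sup_{\pi\ \mathrm{tempered}}\ |x|_F^{-\frac1{n+1}}|k_{\pi,\psi}(x)|\geq c.
\]
The number $\theta$ in Part (3) cannot be lowered, even if the constant is allowed to depend on $F$, $n$ and $p$.
\end{enumerate}
\end{thm}

All $L^p$-spaces are taken with respect to $\ud^\times x$. The theorem applies to $k_{\sigma,\rho,\psi}$, with constants independent of $(F,G,\rho,\sigma)$, whenever $\pi(\sigma,\rho)$ is unitary. This is the case when the parameter of $\sigma$ comes from an Arthur parameter, and $\pi(\sigma,\rho)$ is tempered when the parameter is bounded. Some condition on $\pi$ is needed, since a twist by $|\det|_F^s$ multiplies the kernel by $|x|_F^{-s}$. As in \cite{JL22}, the parameter of $\sigma$ is an input for general $G$; for $\GL_n$ nothing is assumed.

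The main content is Part (1). After some reductions in Section \ref{sec-P}, we prove it for non-Archimedean $F$ in Section \ref{sec-na}. We use non-abelian Gauss sums (\cite{BF85}, \cite{B87}) to obtain an exact formula for the $\gamma$-function of a supercuspidal representation twisted by any character of smaller depth. It is in the spirit of Deligne's formula \cite[Lemme 4.16]{D73}, which treats twists of at most half the conductor. The wild part of the kernel then becomes a sum of one-variable integrals. Their integrands extend to characters of the group $1+Z\Fo[[Z]]$, and we estimate them by the recursion of L.-K. Hua (\cite{Hu40}). This recursion was developed for mixed sums modulo $p^m$ by T. Cochrane with Z. Zheng (\cite{CZ99}) and with A. Granville (\cite{CG26}). On $1+Z\Fo[[Z]]$ it needs no logarithms, so nothing depends on the residue characteristic.

Section \ref{sec-ar} treats $\BR$ and $\BC$. There we use the Bessel differential equation of the kernel (see \cite{Q20}), and invert it approximately with frozen coefficients. Parts (2)--(5) are proved in Section \ref{sec-H}.

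\section{$\pi$-Fourier Operators and Local $\gamma$-Functions}\label{sec-P}

Implied constants are absolute unless a subscript indicates otherwise. If $F$ is non-Archimedean, we write $\Fo$, $\Fp=\varpi\Fo$ and $\BF_q$ for its ring of integers, maximal ideal and residue field. We take $\psi$ trivial on $\Fo$ and not on $\Fp^{-1}$, and give $\Fo$ and $\Fo^\times$ volume one. If $F$ is Archimedean, $\psi(x)=e^{2\pi i\tr_{F/\BR}x}$ and $\ud^\times x$ is as in \cite[\S2.1]{JL21}. We freely use the local Langlands correspondence for $\GL_n$ (\cite{Kn94}, \cite{LRS93}, \cite{HT01}, \cite{H00}) and the multiplicativity of $\gamma$-functions (\cite{GJ72}).

Let $X$ be the group of unitary characters of $F^\times$, with the dual measure $\ud\chi$. Put
\[
\chi_s=\chi|\cdot|_F^s,\qquad \CM\phi(\chi)=\int_{F^\times}\phi(x)\chi(x)\ud^\times x,\qquad
\gamma_\pi(\chi)=\gamma(\tfrac12,\pi\times\chi,\psi).
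\]
We write $\gamma(\chi)$ when $\pi$ is the trivial character of $F^\times$.

\subsection{$\pi$-Kernel functions}
The space $\CS_\pi(F^\times)$ is spanned by the functions
\[
x\mapsto|x|_F^{n/2}\int_{\det g=x}f(g)\varphi_\pi(g)\ud_xg,
\]
where $f$ is a Schwartz function on $\RM_n(F)$ and $\varphi_\pi$ is a matrix coefficient of $\pi$. The operator $\CF_{\pi,\psi}$ replaces $f$ by $\hat f(g)=\int f(y)\psi(\tr gy)\ud^+y$ and $\varphi_\pi(g)$ by $\varphi_\pi(g^{-1})$. The Godement--Jacquet functional equation then reads
\begin{equation}\label{FE}
\CM(\CF_{\pi,\psi}(\phi))(\chi^{-1})=\gamma_\pi(\chi)\,\CM\phi(\chi).
\end{equation}
By Mellin inversion, \eqref{hankel} for test functions is equivalent to
\begin{equation}\label{kdef}
\int_{F^\times}k_{\pi,\psi}(x)\phi(x)\ud^\times x=\int_X\gamma_\pi(\chi_s)\,\CM\phi(\chi_s)\ud\chi,
\qquad\phi\in\CC_c^\infty(F^\times),
\end{equation}
for any real $s$ to the left of all poles. In positive characteristic we take \eqref{kdef} as the definition of the kernel; \eqref{ksum} below shows that it is a locally constant function.

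For $n=1$ the kernel is a bounded multiple of $|x|_F^{1/2}\psi(x)\pi^{-1}(x)$, and Part (1) is clear. In the proof of Part (1) we therefore assume $n\geq2$.

For Archimedean $F$, let $D=-ix\,\partial/\partial x$, with the holomorphic derivative if $F=\BC$. For a quasi-character $\mu$ define $w(\mu)\in\BC$ by $D\mu=w(\mu)\mu$, and let $\nu(x)=x$. Thus $w(\nu)=w(|\cdot|_F)=-i$. The relation $\Gamma(z+1)=z\Gamma(z)$ gives, over both fields,
\begin{equation}\label{rec}
2\pi\,\gamma(\mu\nu^{-1})=(w(\mu)+\tfrac i2)\,\gamma(\mu).
\end{equation}

\subsection{Two reductions}
By \cite{T86} and \cite{V86}, the irreducible unitary representations of $\GL_n(F)$ are those induced from Speh representations $u$ and pairs $u|\det|_F^\alpha\otimes u|\det|_F^{-\alpha}$ with $0<\alpha<\frac12$. The generic ones are obtained in the same way from tempered $u$.

\begin{lem}\label{lem:gen}
For every unitary $\pi$ there is a generic unitary $\pi'$ with $\gamma_\pi=\gamma_{\pi'}$. In particular, $|\gamma_\pi|=1$ on $X$, the function $\gamma_\pi(\chi_s)$ is holomorphic for $\Re(s)\leq0$ and $\chi\in X$, and \eqref{kdef} holds with $s=0$.
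\end{lem}

\begin{proof}
It suffices to match a Speh representation with a tempered one. The former is the Langlands quotient attached to the $\delta|\det|_F^j$, where $\delta$ is unitary and square-integrable and $j=-J,-J+1,\dots,J$ with $2J\in\BZ$. If $F$ is non-Archimedean, the Clebsch--Gordan rule shows that its cuspidal support is a union of segments centered at $0$. This is the cuspidal support of a tempered representation.

Let $F$ be Archimedean. By \eqref{rec}, the ratio $\gamma(\mu\nu^{-l})/\gamma(\mu)$ depends only on $l$ and $w(\mu)$. Hence the following two moves on parameters preserve all twisted $\gamma$-functions.
\begin{itemize}
\item[(a)] If $w(\mu_1)=w(\mu_2\nu^l)$, replace $\mu_1\oplus\mu_2$ by $\mu_1\nu^{-l}\oplus\mu_2\nu^l$.
\item[(b)] If $F=\BR$, replace $\mu\nu^{-l}\oplus\mu\,\sgn$ by $\Ind_{\BC^\times}^{W_\BR}((\mu\circ N_{\BC/\BR})\nu^{-l})$. (For $l=0$ these are isomorphic.)
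\end{itemize}
Over $\BC$, move (a) with $l=2j$ makes $\delta|\cdot|_F^j\oplus\delta|\cdot|_F^{-j}$ unitary. Induction from $\BC^\times$ then settles the discrete series of $\GL_2(\BR)$. There remains a character $\delta$ of $\BR^\times$, which we may take trivial. Move (b) with $l=2j$ makes $|\cdot|^{-j}\oplus\sgn^{2j+1}|\cdot|^j$ unitary, and this suffices when $2J$ is odd. When $2J$ is even, first apply (a) with $l=1$ to $(j,j-1)$ for the positive $j$ among $J,J-2,\dots$. This multiplies each $|\cdot|^j$ with $j>0$ by $\sgn$ and leaves those with $j<0$ unchanged. Now apply (b).

The remaining assertions hold for $\pi'$, because its contragredient is its complex conjugate and its twisted $L$-factors have no poles in $\Re(s)\geq\frac12$.
\end{proof}

The next lemma is a form of H. Cartan's lemma on small values of polynomials.

\begin{lem}\label{lem:cartan}
Let $f_1,\dots,f_n$ be positive functions on a $\sigma$-finite measure space such that $\vol\{f_j\leq H\}\leq AH$ for all $H>0$. Then $f=(f_1\cdots f_n)^{1/n}$ satisfies
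\[
\vol\{f\leq H\}\leq eAH,\qquad \int_{f>H}f^{-2}\leq 2eA/H .
\]
\end{lem}

\begin{proof}
Let $S\subset\{f\leq H\}$ have finite volume $M>0$. By rearrangement, $\int_S\log f_j\geq\int_0^M\log(v/A)\ud v=M\log(M/eA)$. Averaging over $j$ gives $M\leq eAH$. The integral is at most $\int_H^\infty2v^{-3}\vol\{f\leq v\}\ud v$.
\end{proof}

\section{Bound for the $\pi$-Kernel: non-Archimedean case}\label{sec-na}

In this section $F$ is non-Archimedean, and $|\cdot|$ is $|\cdot|_F$ extended to an algebraic closure $\bar F$. We put $U^r=1+\Fp^r$, and let $\bar\psi$ be the character $c\mapsto\psi(c/\varpi)$ of $\BF_q$.

\subsection{Technical lemmas}

\begin{lem}\label{lem:add}
Let $d,d_1,d_2,\dots$ be positive integers with $\sum d_a\leq d$, and let $\log(1/y)\geq2(d+1)$. Then $\sum_ay^{1/(d_a+1)}\leq y^{1/(d+1)}$. In particular $d\,y^{1/2}\leq y^{1/(d+1)}$.
\end{lem}

\begin{proof}
On $[1,d]$ the function $v\mapsto v^{-1}y^{1/(v+1)}$ has logarithmic derivative at least $\frac2{v+1}-\frac1v\geq0$. Hence $y^{1/(d_a+1)}\leq(d_a/d)\,y^{1/(d+1)}$.
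\end{proof}

Let $\BW=1+Z\Fo[[Z]]$, a compact group under multiplication. The \emph{level} of a continuous character $\Xi$ of $\BW$ is the least $N\geq0$ such that $\Xi$ is trivial on $1+\varpi^NZ\Fo[[Z]]$. Put
\[
I(\Xi)=\int_\Fo\Xi(1+uZ)\ud u.
\]

\begin{lem}\label{lem:hua}
Let $\Xi$ have level $N$, and let $d\geq1$. If $N\geq1$, assume that $\Xi$ is trivial on $1+\varpi^{N-1}Z^{d+2}\Fo[[Z]]$. Then $|I(\Xi)|\leq e^2q^{-N/(d+1)}$.
\end{lem}

\begin{proof}
We use induction on $N$, for all $d$ at once. Put $y=q^{-N}$. Since $|I(\Xi)|\leq1$, we may assume that $\log(1/y)\geq2(d+1)$.

If $N=1$, then $\Xi$ is a non-trivial character of $1+Z\BF_q[[Z]]$ modulo $Z^{d+2}$. For such a character, Weil's theorem (\cite{W48}) gives $|\sum_{u\in\BF_q}\Xi(1+uZ)|\leq d\sqrt q$. Lemma \ref{lem:add} finishes this case.

Let $N\geq2$. There are $\lambda_1,\dots,\lambda_{d+1}\in\BF_q$, not all zero, such that
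\[
\Xi\Big(1+\varpi^{N-1}\sum_{l\geq1}c_lZ^l\Big)=\bar\psi\Big(\sum_{l\leq d+1}\lambda_lc_l\Big).
\]
Let $\vartheta(u)=\sum\lambda_l(-u)^{l-1}$, and let $\vartheta_j(a)$ be its $j$-th Taylor coefficient at $a$. The binomial series gives, for $a,c\in\Fo$,
\begin{equation}\label{taylor}
\Xi\Big(1+\varpi^{N-1}c\Big(\frac Z{1+aZ}\Big)^{j+1}\Big)=\bar\psi\big((-1)^jc\,\vartheta_j(a)\big).
\end{equation}
By the case $j=0$, the shift $u\mapsto u+\varpi^{N-1}c$ multiplies $\Xi(1+uZ)$ by $\bar\psi(c\,\vartheta(u))$. So a class $a+\Fp$ contributes to $I(\Xi)$ only if $a$ is a root of $\vartheta$. Let $d_a$ be its multiplicity, so that $\sum d_a\leq d$. The contribution is
\[
q^{-1}\,\Xi(1+aZ)\,I(\Xi_a),\qquad\text{where }\ \Xi_a(f)=\Xi\Big(f\Big(\frac{\varpi Z}{1+aZ}\Big)\Big).
\]
The level $N_a$ of $\Xi_a$ is less than $N$. If $N\geq d_a+2$, then \eqref{taylor} with $j=d_a$ shows that $\Xi_a$ is non-trivial on $1+\Fp^{N-d_a-2}Z^{d_a+1}$. Hence $N_a\geq N-d_a-1$ in every case. If $N_a\geq1$, it follows that the substitution maps $1+\varpi^{N_a-1}Z^{d_a+2}\Fo[[Z]]$ into $1+\varpi^NZ\Fo[[Z]]$. Thus the induction hypothesis applies to $(\Xi_a,d_a)$ and gives $q^{-1}|I(\Xi_a)|\leq e^2y^{1/(d_a+1)}$. Now sum over $a$ by Lemma \ref{lem:add}.
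\end{proof}

By a \emph{norm} $\|\cdot\|$ on $\RM_m(F)$ we mean the operator norm of a weighted maximum norm on $F^m$, in some basis. The coefficient of $Z^j$ in $\det(1+Zy)$ then has absolute value at most $\|y\|^j$. A computation with matrix entries shows that the lattice dual to $\{\|y\|<\epsilon\}$ under $\psi(\tr yy')$ is $\{\|y\|\leq q/\epsilon\}$.

Let $\tau$ be an irreducible representation of $\GL_m(F)$, and let $T>q$. A \emph{$T$-datum} for $\tau$ consists of a norm, an element $\beta$ with $\|\beta\|=\|\beta^{-1}\|^{-1}=T$, and a vector $v\neq0$ such that
\begin{equation}\label{datum}
\tau(1+y)v=\psi(\tr\beta y)\,v\qquad\text{whenever }\|y\|^2<q/T.
\end{equation}
For $r\geq1$, we say that $t\in\Fp^{-r}$ \emph{represents} a character $\chi$ at level $r$ if $\chi(1+y)=\psi(ty)$ for all $y\in\Fp^{\lceil r/2\rceil}$. Such a $t$ exists exactly when $\chi$ is trivial on $U^r$.

\begin{lem}[Twisting Formula]\label{lem:twist}
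Let $t$ represent $\chi$ at level $r$.
\begin{enumerate}
\item If $\|y\|^2<q^{1-r}$, then $\chi(\det(1+y))=\psi(t\tr y)$.
\item If $(\|\cdot\|,\beta,v)$ is a $T$-datum for $\tau$ and $q^r<T$, then
\[
\gamma_\tau(\chi)\,\chi(\det(\beta+t))\,\tau(1+t\beta^{-1})v=\gamma_\tau(1)\,\psi(mt)\,v.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $\tr y\in\Fp^{\lceil r/2\rceil}$ and $\det(1+y)\equiv1+\tr y\bmod\Fp^r$, which proves it.

For (2), put $\FL=\{\|y\|^2<q/T\}$ and $\FL^+=\{\|y\|^2\leq q/T\}$. The dual lattice of $\FL$ is $\FL^+\beta$. Let $f$ be supported on $1+\FL$, with $f(1+y)=\vol(\FL)^{-1}\psi(-\tr\beta y)$. Then $\hat f(g)$ equals $\psi(\tr g)$ on $(1+\FL^+)\beta$ and vanishes elsewhere. Both functions have compact support in $\GL_m(F)$. The Godement--Jacquet equation at $s=\frac12$ is
\[
\int\hat f(g)\,\tau(g)^{-1}v\,|\det g|^{-m/2}\ud^+g=\gamma_\tau(1)\int f(g)\,\tau(g)v\,|\det g|^{-m/2}\ud^+g,
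\]
and the right side is $\gamma_\tau(1)v$. Writing $g=(1+y)\beta$ on the left, we get
\begin{equation}\label{gauss}
\gamma_\tau(1)\,\tau(\beta)v=|\det\beta|^{m/2}\psi(\tr\beta)\int_{\FL^+}\psi(\tr\beta y)\,\tau(1+y)^{-1}v\ud^+y.
\end{equation}
Since $q^r<T$, Part (1) applies on all of $\FL^+$. Hence $(\|\cdot\|,\beta+t,v)$ is a $T$-datum for $\tau\chi$, and the integral in \eqref{gauss} is the same for the two data. Comparing the two instances of \eqref{gauss} gives (2).
\end{proof}

For supercuspidal $\tau$, let $T(\tau)=q^{1+\mathrm{depth}(\tau)}$. This is the least $T\geq q$ such that, for some norm, $\{1+y:\|y\|<q/T\}$ fixes a non-zero vector. We need three known facts.
\begin{itemize}
\item[(F1)] The conductor exponent $a(\tau)$ satisfies $q^{a(\tau)}=T(\tau)^m$, unless $\tau$ is an unramified character of $F^\times$ (\cite{B87}, \cite{LR03}).
\item[(F2)] Each of $T(\tau)$, $T(\chi)$, $T(\tau\chi)$ is at most the maximum of the other two. Indeed, by (F1) the depth of $\tau$ is the slope of its Langlands parameter.
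\item[(F3)] If $T(\tau)>q$, then $\tau$ has a $T(\tau)$-datum such that $E=F[\beta]$ is a field, $\|\cdot\|=|\cdot|$ on $E$, and $1+\Fp_E$ acts on $v$ by a character $\xi$. We call such a datum \emph{simple}.
\end{itemize}
For (F3), recall that $\tau$ contains a simple character, and hence the character \eqref{datum} of the underlying simple stratum (\cite[\S3.2 and (8.4.1)]{BK93}). The compact abelian group $1+\Fp_E$ preserves the space of solutions of \eqref{datum}, so $v$ can be chosen as an eigenvector.

\subsection{Decomposition of the $\pi$-kernel}
By Lemma \ref{lem:gen} we may assume that $\pi$ is generic and unitary. Write its cuspidal support as $\{\tau_i|\det|^{s_i}\}$, with $\tau_i$ a unitary supercuspidal representation of $\GL_{n_i}(F)$ and $s_i$ real. This multiset is symmetric under $s_i\mapsto-s_i$. Fix $x\in F^\times$ and put
\[
Y=\max(1,|x|)^{1/n}.
\]

Let $\omega$ run over the characters of $F^\times$ with $\omega(\varpi)=1$. Define $\Fc(\omega)$ by $\Fc(\omega)^n=\prod_iq^{a(\tau_i\omega)}$. By (F1) and (F2), for each $i$ at most $H$ characters $\omega$ satisfy $q^{a(\tau_i\omega)/n_i}\leq H$. So Lemma \ref{lem:cartan} applies to $\Fc$, with counting measure and $A=1$.

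Let $n_\omega$ be the number of $i$ for which $\tau_i\omega$ is an unramified character of $F^\times$. Call $\omega$ \emph{exceptional} if $n_\omega>0$, and note that $\sum n_\omega\leq n$. By multiplicativity,
\begin{equation}\label{blaschke}
\gamma_\pi(\omega_s)=\Fc(\omega)^{-ns}z^{-n_\omega}B_\omega(z),\qquad z=q^s,
\end{equation}
where $B_\omega$ is rational of degree at most $n_\omega$ and regular at $0$. By Lemma \ref{lem:gen}, $B_\omega$ is a finite Blaschke product. From \eqref{kdef} we get
\begin{equation}\label{ksum}
k_{\pi,\psi}(x)=\sum_\omega K(\omega),
\end{equation}
where $K(\omega)$ is the mean of $\gamma_\pi(\chi)\chi(x)$ over the unitary unramified twists $\chi$ of $\omega$. Thus $|K(\omega)|\leq1$. For non-exceptional $\omega$,
\begin{equation}\label{Kom}
K(\omega)=\begin{cases}\omega(x)\prod_i\gamma_{\tau_i}(\omega)&\text{if }\Fc(\omega)^n=|x|,\\0&\text{otherwise.}\end{cases}
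\end{equation}
In particular \eqref{ksum} is a finite sum for each value of $|x|$.

\begin{prp}\label{prp:crude-na}
We have $k_{\pi,\psi}(x)\ll Y$. If $\pi$ is tempered and $|x|\leq1$, then $k_{\pi,\psi}(x)\ll|x|^{1/(n+1)}$.
\end{prp}

\begin{proof}
There are at most $e^2Y$ characters with $\Fc(\omega)\leq eY$, and at most one with $n_\omega>n/2$. Any other $\omega$ has $\Fc(\omega)\geq q^{1/2}$. For it, $|K(\omega)|$ is the absolute value of the $l$-th Taylor coefficient of $B_\omega$, for some $l\geq n\log_q(\Fc(\omega)/Y)$. The mean of $|B_\omega'|$ on the unit circle is the degree of $B_\omega$. Hence
\[
|K(\omega)|\leq\frac{n_\omega}l\leq\frac{n_\omega}n\cdot\frac{2\log\Fc(\omega)}{\log(\Fc(\omega)/Y)}\leq\frac{n_\omega}n\cdot2(1+\log Y).
\]
These terms add up to at most $2Y$.

Now let $\pi$ be tempered. The zeros $a$ of $B_\omega$ satisfy $|a|\leq q^{-1/2}$. For $|z|=q^s$ with $s=\min(\frac13,\frac2n)$, we have
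\[
\Big|\frac{1-a/z}{1-\bar az}\Big|\leq1+\frac{|az|(1-|z|^{-2})}{1-|az|}\leq1+\frac{2s\log q}{q^{1/6}-1}\leq1+12s.
\]
Moving the circle of integration gives $K(\omega)\ll|x|^s\Fc(\omega)^{-ns}$. If $|x|\leq1$, only exceptional $\omega$ contribute. The sum of $\Fc(\omega)^{-ns}$ over them is $O(1)$: this is trivial for $n\leq5$, and follows from Lemma \ref{lem:cartan} for $n\geq6$. Finally $s\geq\frac1{n+1}$.
\end{proof}

To find cancellation in \eqref{ksum} we group the characters. Given $\omega$, put $T_i=T(\tau_i\omega)$ and $T=\min_iT_i$. Let $r=1$ if $T=q$; otherwise let $r$ be the largest integer with $q^r<T$. The \emph{block} $\CB$ of $\omega$ is the set of $\omega'$ that agree with $\omega$ on $U^r$. By (F2) the $T_i$ are constant on $\CB$, so the blocks form a partition. Put
\[
T_\CB=T,\qquad I_\CB=\{i:T_i=T\},\qquad n_\CB=\sum_{i\in I_\CB}n_i,\qquad S_\CB=\sum_{\omega\in\CB}K(\omega).
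\]
Call $\CB$ \emph{tame} if $T=q$, and \emph{wild} otherwise. Call it \emph{active} if $\prod T_i^{n_i}=|x|$; in that case $T_\CB\leq Y$. Wild blocks contain no exceptional character, so $S_\CB=0$ for inactive wild blocks. When we study a given block, we twist $\pi$ so that the block contains the trivial character. This does not change $|S_\CB|$.

\begin{prp}\label{prp:tame}
The sum of $|S_\CB|$ over all tame blocks is at most $3nY^{1/2}$.
\end{prp}

\begin{proof}
By (F2), the sets $I_\CB$ of distinct tame blocks are disjoint. A tame block has at most $n_\CB$ exceptional members, so $|S_\CB|\leq n_\CB$ if it is inactive.

Let $\CB$ be active. For $i\notin I_\CB$, Lemma \ref{lem:twist} with $r=1$ and $t=0$ gives $\gamma_{\tau_i}(\omega)=\gamma_{\tau_i}(1)\omega(\det\beta_i)^{-1}$. For $i\in I_\CB$, the parameter of $\tau_i$ is induced from a tame character of an unramified extension, so $\gamma_{\tau_i}(\omega)$ is a normalized Gauss sum over $\BF_{q^{n_i}}$. Put $R=\prod_{i\in I_\CB}\BF_{q^{n_i}}$. For non-exceptional $\omega\in\CB$ we obtain
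\[
K(\omega)=\zeta\,q^{-n_\CB/2}\sum_{y\in R^\times}\eta(y)\,\omega(u/Ny)\,\bar\psi(\tr y).
\]
Here the unimodular constant $\zeta$, the character $\eta$ of $R^\times$ and the element $u\in\BF_q^\times$ do not depend on $\omega$. The right side has absolute value at most $1$ for exceptional $\omega$ as well.

The theorem of Deligne and Katz on Kloosterman sums over \'etale algebras (\cite[Theorems 4.1.1 and 8.8.5]{K88}) states that
\[
\Big|\sum_{Ny=u}\eta(y)\bar\psi(\tr y)\Big|\leq n_\CB\,q^{(n_\CB-1)/2}.
\]
By orthogonality, $|S_\CB|\leq n_\CB(q^{1/2}+2)\leq3n_\CB Y^{1/2}$.
\end{proof}

\subsection{Wild blocks}
Let $\CB$ be an active wild block containing $1$. Choose a simple datum for each $\tau_i$, with element $\beta_i$, vector $v_i$ and character $\xi_i$. Put
\[
P(t)=\prod_i\det(\beta_i+t),\qquad R(t)=\frac{P(t)}x-1=\sum_{l\geq0}R_lt^l.
\]
The roots of the $i$-th factor of $P$ have absolute value $T_i\geq T$, and $|P(0)|=|x|$. Hence $|R_l|\leq T^{-l}$ for all $l$, and the largest $l$ with equality is $n_\CB$. Let $d_\CB$ be the smallest $l$ with equality. By the Newton polygon, $R$ has $d_\CB$ roots in $\bar F$ with $|t|<T$, and $n_\CB$ roots with $|t|\leq T$, counted with multiplicity.

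\begin{prp}\label{prp:wild}
Put $d=d_\CB$. If $d=0$, then $S_\CB=0$. If $d\geq1$, then $|S_\CB|\leq e^2\,T^{d/(d+1)}$.
\end{prp}

\begin{proof}
\emph{Step 1: an integral in one variable.} Put $h=\lceil r/2\rceil$. For $t\in\Fp^{-r}$ define
\[
A(t)=\psi(nt)\prod_i\xi_i(1+t\beta_i^{-1})^{-1},\qquad \Phi(t)=A(t)\,\psi(-tR(t)).
\]
Let $\zeta=\prod\gamma_{\tau_i}(1)$, so $|\zeta|=1$. By \eqref{Kom} and Lemma \ref{lem:twist},
\begin{equation}\label{KA}
K(\omega)=\zeta\,A(t)\,\omega(1+R(t))^{-1}
\end{equation}
for every $t$ that represents $\omega\in\CB$ at level $r$. Note that $|1+R(t)|=1$.

The $t$ representing a given $\omega$ form a coset of $\Fp^{-h}$. The $\omega$ represented by a given $t$ are the $(q-1)q^{h-1}$ extensions to $\Fo^\times$ of one character of $U^h$. We average \eqref{KA} over $t$ and sum over $\omega$. This gives
\begin{equation}\label{SB}
S_\CB=\zeta\,(1-q^{-1})\int_{t\in\Fp^{-r},\ R(t)\in\Fp^h}\Phi(t)\ud t.
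\end{equation}
If $d=0$, then $|R|=1$ on $\Fp^{-r}$, and $S_\CB=0$.

We claim that the condition $R(t)\in\Fp^h$ can be dropped. Fix $t$, and for $s\in\Fp^{-h}$ put $\Delta(s)=R(t+s)-R(t)$. Then $|\Delta(s)-\Delta(s')|\leq|s-s'|/T$. In particular $\Delta(s)\in\Fp^{r+1-h}\subset\Fp^h$. Since $t$ and $t+s$ represent the same characters, \eqref{KA} gives $A(t+s)/A(t)=\psi(t\Delta(s)/(1+R(t)))$. As $s\Delta(s)\in\Fo$, it follows that
\[
\Phi(t+s)=\Phi(t)\,\psi\Big(-R(t)\Big(s+\frac{t\Delta(s)}{1+R(t)}\Big)\Big).
\]
Because $|t|<T$, the map $s\mapsto s+t\Delta(s)/(1+R(t))$ is an isometry of $\Fp^{-h}$, so it preserves measure. Hence the integral of $\Phi$ over $t+\Fp^{-h}$ vanishes unless $R(t)\in\Fp^h$. This proves the claim.

\emph{Step 2: a character of $\BW$.} Write $t=\varpi^{-r}u$, and put $\delta=q^r/T<1$ and $z_i=\varpi^{-r}\beta_i^{-1}$. Expand $nt-tR(t)=\sum_{l\geq1}b_lu^l$; then $|b_l|\leq T\delta^l$. Define homomorphisms $p_l\colon\BW\to\Fo$ by $Zf'/f=\sum(-1)^{l-1}p_l(f)Z^l$, so that $p_l(1+uZ)=u^l$. The formula
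\[
\Xi(f)=\psi\Big(\sum_lb_l\,p_l(f)\Big)\prod_i\xi_i(f(z_i))^{-1}
\]
defines a continuous character of $\BW$ with $\Xi(1+uZ)=\Phi(t)$. By Step 1,
\begin{equation}\label{SI}
|S_\CB|\leq q^r|I(\Xi)|.
\end{equation}

For $f=1+\sum c_lZ^l$ put $[f]=\max_l|c_l|\delta^l$, and suppose that $[f]\leq q/T$. From $Zf'/f-Zf'=Zf'(1-f)/f$ we get
\[
|b_l|\cdot|p_l(f)-(-1)^{l-1}lc_l|\leq T[f]^2<q.
\]
Also $|f(z_i)-1|\leq[f]\,T/T_i\leq q/T_i$, so $\xi_i(f(z_i))$ is given by \eqref{datum}. Therefore
\begin{equation}\label{lin}
\Xi(f)=\psi\Big(\sum_l\lambda_lc_l\Big)\ \text{ if }[f]\leq q/T,\qquad
\lambda_l=(-1)^{l-1}lb_l-\sum_i\tr(\beta_iz_i^l).
\end{equation}
Using $P'/P=\sum_i\tr(\beta_i+t)^{-1}$ and $R'=(1+R)P'/P$, we compute
\begin{align*}
\varpi^r\sum_l\lambda_l(-u)^{l-1}&=n-R(t)-tR'(t)-\sum_i\tr\big(\beta_i(\beta_i+t)^{-1}\big)\\
&=-R(t)\Big(1+\frac{tP'(t)}{P(t)}\Big).
\end{align*}
The last factor has constant term $1$, and its coefficient of $t^l$ has absolute value at most $T^{-l}$. By the definition of $d$, we conclude that $|\lambda_l|\leq T\delta^l$ for all $l$, with equality for $l=d+1$.

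\emph{Step 3: the level.} Write $|\lambda_{d+1}|=T\delta^{d+1}=q^{N_0}$, and let $N$ be the level of $\Xi$. If $N_0\geq1$, then \eqref{lin} applies on $1+\Fp^{N_0-1}Z^{d+1}$ and shows that $\Xi$ is non-trivial there. So $N\geq N_0$ in every case. If $N\geq1$, then each $f\in1+\varpi^{N-1}Z^{d+2}\Fo[[Z]]$ has $[f]\leq q^{1-N_0}\delta^{d+2}<q/T$, and \eqref{lin} gives $\Xi(f)=1$. Lemma \ref{lem:hua} and \eqref{SI} now yield
\[
|S_\CB|\leq e^2q^r(T\delta^{d+1})^{-1/(d+1)}=e^2\,T^{d/(d+1)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:count}
The simple data can be chosen so that $\sum d_\CB\leq n$, where $\CB$ runs over the active wild blocks.
\end{lem}

\begin{proof}
Let $\omega\in\CB$ and $\omega'\in\CB'$ lie in active wild blocks with $I_\CB\cap I_{\CB'}\neq\emptyset$, and assume $T_\CB\leq T_{\CB'}$. By (F2) we have $T(\omega'/\omega)\leq T_{\CB'}$, and then $T(\tau_i\omega)\leq T(\tau_i\omega')$ for all $i$. Both blocks are active, so equality holds for all $i$. Hence $T_\CB=T_{\CB'}$ and $I_\CB=I_{\CB'}$. It therefore suffices to fix $\CB$ and show that $\sum d_{\CB'}\leq n_\CB$, the sum being over the active wild blocks with $I_{\CB'}=I_\CB$.

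This is clear if $\CB$ is the only such block. Otherwise $q^{r+1}\leq T(\omega'/\omega)\leq T$ for some $\omega'$, so $T=q^{r+1}$. Assume $1\in\CB$. For each $\CB'$ choose $\omega'\in\CB'$ and an element $t'$ that represents $\omega'$ at level $r+1$. Distinct blocks differ on $U^r$, so the corresponding elements $t'$ are at distance exactly $T$ from one another.

By Lemma \ref{lem:twist}(1), the vector $v_i$ satisfies \eqref{datum} for $\tau_i\omega'$, with $\beta_i+t'$ and $T_i$. If $|\beta_i+t'|<T_i$, then $\{1+y:\|y\|\leq q/T_i\}$ would fix $v_i$, contrary to $T(\tau_i\omega')=T_i$. So we have obtained simple data for $\CB'$, and their polynomial is $P(t+t')$. With this choice, $d_{\CB'}$ counts the roots of $R$ in $|t-t'|<T$. These discs are disjoint and lie in $|t|\leq T$, where $R$ has $n_\CB$ roots.
\end{proof}

\begin{thm}[Kernel Bound: non-Archimedean case]\label{thm:na}
Part (1) of Theorem \ref{thm:main} holds for non-Archimedean $F$.
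\end{thm}

\begin{proof}
If $\log Y\leq2(n+1)$, then $Y\leq e^2Y^{n/(n+1)}$, and Proposition \ref{prp:crude-na} suffices. Otherwise we combine Propositions \ref{prp:tame} and \ref{prp:wild} with Lemma \ref{lem:count}, and apply Lemma \ref{lem:add} with $y=1/Y$:
\[
|k_{\pi,\psi}(x)|\leq3nY^{1/2}+e^2Y\sum_{d_\CB\geq1}Y^{-1/(d_\CB+1)}\leq(3+e^2)\,|x|^{\frac1{n+1}}.\qedhere
\]
\end{proof}

\section{Bound for the $\pi$-Kernel: Archimedean case}\label{sec-ar}

Let $\kappa=[F:\BR]$ and $\tr=\tr_{F/\BR}$. Now $|\cdot|$ is the usual absolute value, so $|x|_F=|x|^\kappa$. For $\chi\in X$ we have $w(\chi)\in F$ and $\chi(e^u)=e^{i\tr(w(\chi)u)}$ for $u\in F$. The group $X$ is a union of lines $\chi=\omega|\cdot|_F^{it}$, where $\omega$ is a power of $x/|x|$. The map $w$ takes $\ud\chi$ to a multiple of length measure on $\BR$ if $F=\BR$, and on $\BR+\frac i2\BZ$ if $F=\BC$. Again we may assume that $\pi$ is generic and unitary.

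\subsection{Technical lemmas}

\begin{lem}\label{lem:stirling}
There are $\lambda_1,\dots,\lambda_n\in\BC$ and multisets $\CP_\omega\subset\{\Re p>0\}$, with at most $10n$ elements in all, such that for $\chi=\omega|\cdot|_F^{it}$ and $0\leq s\leq\frac2n$,
\[
\gamma_\pi(\chi_s)\ll\Fc(\chi)^{-ns}\prod_{p\in\CP_\omega}\Big(1+\frac{4s\Re p}{|s+it-p|^2}\Big)^{1/2},
\qquad\Fc(\chi)^n=\prod_{j=1}^n(1+|w(\chi)-\lambda_j|^2)^{\kappa/2}.
\]
If $\pi$ is tempered, then all $p$ satisfy $\Re p\geq\frac12$.
\end{lem}

\begin{proof}
By \cite{Kn94}, each irreducible constituent of the parameter of $\pi$ contributes to $\gamma_\pi(\chi_s)$ a unimodular constant times
\[
b^z\,\frac{\Gamma(a-cz)}{\Gamma(a+cz)},\qquad z=s+\alpha+i(t+t_0).
\]
For a character of $\BR^\times$ we have $(b,c)=(\pi,\frac12)$ and $a\in\{\frac14,\frac34\}$. Otherwise $(b,c)=(4\pi^2,1)$ and $a=\frac{1+|m|}2$, where $m\in\BZ$ is the angular frequency of the twisted character of $\BC^\times$. We have $|\alpha|<\frac12$, and the constituents with $\alpha\neq0$ occur in pairs that differ only in the sign of $\alpha$.

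Let $G$ be the product obtained when every $a<2$ is replaced by $a+2$. By the pairing,
\[
\gamma_\pi(\chi_s)=\pm\,G(\chi_s)\prod_{p\in\CP_\omega}\frac{s+it+\bar p}{s+it-p}.
\]
Here each replacement contributes the two points $p=(a+l)/c-\alpha-it_0$ with $l=0,1$. A given constituent needs a replacement for at most five $\omega$. This proves the assertions on $\CP_\omega$, and the absolute value of the last product is the product in the statement.

It remains to bound $G$. We have $|G|=1$ on $X$, and $\Re(\Gamma'/\Gamma)(\zeta)=\log|\zeta|+O(1)$ for $\Re\zeta\geq\frac12$. Let the $\lambda_j$ be the numbers $-w(\mu)$, where $\mu$ runs over the unitary parts of the characters defining the constituents; count it twice for a two-dimensional constituent. Then $\partial_s\log|G(\chi_s)|=-n\log\Fc(\chi)+O(n)$ for $0\leq s\leq1$. Integrating in $s$ completes the proof.
\end{proof}

\begin{prp}\label{prp:crude-ar}
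Put $Y=\max(1,|x|_F)^{1/n}$. Then $k_{\pi,\psi}(x)\ll Y$. If $\pi$ is tempered and $|x|\leq1$, then $k_{\pi,\psi}(x)\ll|x|_F^{1/(n+1)}$.
\end{prp}

\begin{proof}
Put $V(\chi)=\sum_{p\in\CP_\omega}\Re p\,/|it-p|^2$, so that $\int_XV\ll n$. Let $E\subset X$ be the set where $\Fc(\chi)\leq Y$, or $V(\chi)\geq n$, or $|it-p|\leq\frac4n$ for some $p\in\CP_\omega$.

The last two conditions define $O(n)$ intervals of total length $O(1)$. By Lemma \ref{lem:cartan}, the first defines a set of volume $O(Y)$. This set meets $O(Y)$ lines, by the same lemma, since $\Fc$ varies by a bounded factor on unit intervals. On each line it consists of at most $n$ intervals. Thus $E$ is a union of $O(nY)$ compact intervals of total length $O(Y)$. On the closure of its complement, Lemma \ref{lem:stirling} gives
\[
\gamma_\pi(\chi_s)\ll e^{8sV(\chi)}\Fc(\chi)^{-ns}\ll\Fc(\chi)^{-ns},\qquad0\leq s\leq\tfrac2n.
\]

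Let $s_0=0$ for the first assertion, and $s_0=\frac1{n+1}$ for the second. In both cases $\gamma_\pi(\chi_{s_0})\ll1$ on $X$. In \eqref{kdef}, move the contour to $s=s_0$ over $E$ and to $s=\frac2n$ elsewhere, and join the pieces by horizontal segments. No pole is crossed, and the segments have total length $O(Y)$. By Lemma \ref{lem:cartan}, $\gamma_\pi$ is integrable on the new contour. So $k_{\pi,\psi}(x)$ is the integral of $\gamma_\pi(\chi)\chi(x)$ along it, and
\[
k_{\pi,\psi}(x)\ll Y|x|_F^{s_0}+|x|_F^{2/n}Y^{-1}+Y\max_{s_0\leq s\leq2/n}(|x|_F/Y^n)^s.
\]
Both assertions follow.
\end{proof}

\begin{lem}\label{lem:div}
There is an absolute constant $C_1$ with the following property. Let $Q$ be a monic complex polynomial of degree $n\geq2$, and let $H\geq4n^2$. Then there is $g\in L^1(F)$ such that
\[
\int_F|g(u)|\,|u|\,e^{2|u|}\ud u\leq C_1^nH^{-n-1},
\]
and such that $a(w)=1-Q(w)\int_Fg(u)e^{i\tr(wu)}\ud u$ satisfies $\int_X|a(w(\chi))|\ud\chi\ll H^\kappa$.
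\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_n$ be the roots of $Q$. Put $h=H/n$ and $\epsilon=H/n^2\geq4$, and
\[
Q^*(w)=\prod_j(h+|w-\alpha_j|),\qquad E=\{w\in F:Q^*(w)\leq H^n\}.
\]
Apply Lemma \ref{lem:cartan} to $(Q^*)^{\kappa/n}$. Since $n\geq\kappa$, we get $\vol(E)\ll H^\kappa$ and $\int_{F\setminus E}(Q^*)^{-2}\ll H^{\kappa-2n}$. Let $G_\epsilon$ be the probability density on $F$ proportional to $e^{-|w|^2/\epsilon^2}$, and define
\[
b(w)=(\mathbf 1_{F\setminus E}*G_\epsilon)(w)\prod_j\frac{1-e^{-|w-\alpha_j|^2/h^2}}{w-\alpha_j}.
\]
The function $a=1-Qb$ satisfies $0\leq a\leq\mathbf 1_E*G_\epsilon+\sum_je^{-|w-\alpha_j|^2/h^2}$. As $h\geq\epsilon\geq1$, its integral over $X$ is $O(\vol(E)+nh^\kappa)=O(H^\kappa)$.

The function $b$ extends holomorphically to $F\otimes_\BR\BC$. Consider a point with real part $w$ and imaginary part of length at most $\epsilon$. There the $j$-th factor is $h^{-1}(1-e^{-zz^*})/z$, where $z$ and $\overline{z^*}$ lie within distance $1$ of $(w-\alpha_j)/h$. Since $\Re(zz^*)\geq|z|^2-2|z|\geq-1$, this factor is $O((h+|w-\alpha_j|)^{-1})$. The Gaussian grows by a factor at most $e$. Moreover $Q^*(w')\leq Q^*(w)e^{|w-w'|/\epsilon}$. Hence, for an absolute constant $C_2$, at this point
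\[
|b|\leq C_2^n\int_{F\setminus E}G_\epsilon(w-w')\,e^{|w-w'|/\epsilon}\,Q^*(w')^{-1}\ud w'.
\]
By Young's inequality, the right side has $L^2$-norm $O(C_2^nH^{\kappa/2-n})$ in $w$. By the Paley--Wiener theorem, $b(w)=\int g(u)e^{i\tr(wu)}\ud u$ with $\|ge^{\epsilon|u|}\|_2\ll C_2^nH^{\kappa/2-n}$. The Cauchy--Schwarz inequality then gives
\[
\int_F|g(u)|\,|u|\,e^{2|u|}\ud u\ll C_2^nH^{\kappa/2-n}\epsilon^{-1-\kappa/2}\leq n^4C_2^nH^{-n-1}.\qedhere
\]
\end{proof}

\subsection{The differential equation}
We apply \eqref{rec} to each constituent of the parameter of $\pi$. For a two-dimensional constituent we apply it over $\BC$, once with $\nu$ and once with $\bar\nu$. This gives a monic polynomial $P$ of degree $n$ with $(2\pi)^n\gamma_\pi(\chi\nu^{-1})=P(w(\chi))\gamma_\pi(\chi)$. By \eqref{kdef}, the kernel satisfies the Bessel equation
\begin{equation}\label{ode}
P(D)\,k_{\pi,\psi}=(2\pi)^n\,x\,k_{\pi,\psi}.
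\end{equation}

\begin{thm}[Kernel Bound: Archimedean case]\label{thm:ar}
Part (1) of Theorem \ref{thm:main} holds for Archimedean $F$.
\end{thm}

\begin{proof}
Write $k=k_{\pi,\psi}$. If $|x|^{1/(n+1)}\leq n^2$, then $|x|_F^{1/n}\leq n^{4/n}|x|_F^{1/(n+1)}$, and Proposition \ref{prp:crude-ar} gives both bounds.

Fix $x$ outside this range. Put $H=C_0|x|^{1/(n+1)}$ with $C_0=\max(4,4\pi C_1)$. Apply Lemma \ref{lem:div} to $Q=P-(2\pi)^nx$. By \eqref{ode}, the function $K(u)=k(xe^u)$ satisfies
\[
Q(-i\partial_u)K=(2\pi)^nx\,(e^u-1)K.
\]
Let $\varphi$ be a smooth probability density on $F$ with small support, and put $\hat\varphi(w)=\int\varphi(u)e^{i\tr(wu)}\ud u$. By \eqref{kdef},
\[
K_\varphi(u):=\int_FK(u+u')\varphi(u')\ud u'=\int_X\gamma_\pi(\chi)\chi(xe^u)\hat\varphi(w(\chi))\ud\chi.
\]
Since $\hat\varphi$ decays rapidly, the definition of $a$ gives
\[
K_\varphi(0)=\int_X\gamma_\pi(\chi)\chi(x)\,(a\hat\varphi)(w(\chi))\ud\chi+\int_Fg(u)\,Q(-i\partial_u)K_\varphi(u)\ud u.
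\]
The first integral is $O(H^\kappa)$, because $|\gamma_\pi|=1$ and $|\hat\varphi|\leq1$. Now let $\varphi$ tend to the delta mass. We have $K(u)\ll_xe^{|u|}$ by Proposition \ref{prp:crude-ar}, so dominated convergence yields
\begin{equation}\label{boot}
|k(x)|\leq O(H^\kappa)+(2\pi)^n|x|\int_F|g(u)|\,|u|\,e^{|u|}\,|k(xe^u)|\ud u.
\end{equation}

For $\eta>0$ put $W(y)=(1+|y|_F)^{1/(n+1)}+\eta(1+|y|_F)^{1/n}$. Then $W(ye^u)\leq e^{|u|}W(y)$. The number $M=\sup|k|/W$ is finite by Proposition \ref{prp:crude-ar}. By the choice of $C_0$, the last term of \eqref{boot} is at most $\frac12MW(x)$. Together with the first paragraph, this gives $M\leq O(1)+M/2$. So $M\ll1$, and we let $\eta\to0$.
\end{proof}

\section{Hankel Transform and Optimality}\label{sec-H}

In this section $F$ is an arbitrary local field, and $k=k_{\pi,\psi}$.

\subsection{Hankel transform and local $\gamma$-functions}

\begin{proof}[Proof of Part (2)]
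Since $|\gamma_\pi|=1$ on $X$, equation \eqref{FE} defines a unitary operator on $L^2(F^\times)$. By \eqref{kdef} with $s=0$, it agrees with $\CF_{\pi,\psi}$ on test functions.

Suppose that $(1+|y|_F)^{1/(n+1)}\phi(y)$ is integrable. By Part (1), the integral in \eqref{hankel} converges absolutely and locally uniformly in $x$. For $\phi_0\in\CC_c^\infty(F^\times)$, Fubini's theorem and \eqref{kdef} give
\begin{equation}\label{pair}
\iint k(xy)\phi(y)\phi_0(x)\ud^\times y\ud^\times x=\int_X\gamma_\pi(\chi)\,\CM\phi(\chi)\,\CM\phi_0(\chi)\ud\chi.
\end{equation}
If $\CF_{\pi,\psi}(\phi)$ lies in $L^1$ or in $L^2$, then by \eqref{FE} and Parseval's formula the right side is $\int\CF_{\pi,\psi}(\phi)\phi_0\ud^\times x$. This proves \eqref{hankel} for such $\phi$, and in particular for $\phi\in L^2$.

Now let $\pi$ be generic. Smooth tempered matrix coefficients are dominated by Harish-Chandra's spherical function (\cite{Wa03}, \cite{Su09}). By the description of $\pi$ in Section \ref{sec-P}, its coefficients are thus dominated by the spherical function with real exponents $\alpha_1,\dots,\alpha_n$, where $|\alpha_j|<\frac12$. By the Iwasawa decomposition, the Godement--Jacquet integrals of $\pi$ are bounded by Tate integrals with exponents $\Re(s)+\alpha_j$. They therefore converge absolutely for $\Re(s)\geq\frac12$, and so do those of the contragredient. Hence for $\phi\in\CS_\pi(F^\times)$, both $\phi$ and $\CF_{\pi,\psi}(\phi)$ are integrable against $|y|_F^a$ for all $a\geq0$. The preceding argument applies.
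\end{proof}

\begin{proof}[Proof of Part (3)]
Put $a=\frac1{n+1}$ and use the measure $|y|_F^{2a}\ud^\times y$. The operator $f\mapsto|x|_F^{-a}\CF_{\pi,\psi}(|y|_F^af)$ is unitary on $L^2$ of this measure. Its kernel is $k(xy)|xy|_F^{-a}$, so by Part (1) it maps $L^1$ to $L^\infty$ with norm at most $C$. The Riesz--Thorin theorem gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Part (4)]
We may assume $n\geq2$. Since $\pi$ is tempered, \eqref{kdef} holds for every $s<\frac12$. For each $s_0<\frac12$ we have $k(x)\ll_{\pi,s_0}|x|_F^{s_0}$ on $|x|_F\leq1$. In the non-Archimedean case, this follows by moving the circles of integration in the finitely many exceptional terms of \eqref{ksum}. In the Archimedean case, we move the contour to $s_0$ over a large compact subset of $X$ and to $s=1$ elsewhere; by Stirling's formula $\gamma_\pi$ is integrable there.

With Part (1), this shows that $k(x)|x|_F^{-s}$ is integrable for $\frac1{n+1}<s<\frac12$. Equation \eqref{kdef} identifies its Fourier transform as $\chi\mapsto\gamma_\pi(\chi_s)$.
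\end{proof}

\subsection{Optimality}

\begin{prp}\label{prp:sharp}
Fix $F$ and $n\geq2$. There is a sequence of triples $(\pi,x,\phi)$, with $\pi$ tempered and $L=|x|_F^{1/(n+1)}\to\infty$, that has the following properties. The test function $\phi$ satisfies $|\phi|\leq1$. Its support has volume $O(1/L)$ and lies in $\frac12\leq|y|_F\leq2$. Finally,
\begin{equation}\label{knapp}
\Big|\int_X\gamma_\pi(\chi)\chi(x)\,\CM\phi(\chi)^2\ud\chi\Big|\gg\frac1L.
\end{equation}
\end{prp}

\begin{proof}
\emph{Non-Archimedean case.} Let $j\geq1$, $|x|_F=q^{(n+1)j}$ and $T=|x|_F^{1/n}$. Let $\beta$ be the companion matrix with $\det(\beta+t)=t^n+x$. Give the cyclic basis of $F^n$ the weights $1,T,\dots,T^{n-1}$, so that $\|\beta\|=\|\beta^{-1}\|^{-1}=T$. Put
\[
z=\varpi^{-j}\beta^{-1},\qquad\Fm=z\Fo[z],\qquad\FL=\{\|y\|^2<q/T\}.
\]
We have $\|z\|=q^{-j/n}$. The trace of $\beta z^l$ vanishes for $2\leq l\leq n$, and lies in $\Fo$ for $l>n$. So $1+y\mapsto\psi(\tr\beta y)$ is a character of $1+\Fm$. The same formula defines a character of $1+\FL$, which is invariant under conjugation by $1+\Fm$. The two characters therefore extend to one character of the compact open group $(1+\Fm)(1+\FL)$.

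By the Plancherel theorem (\cite{Wa03}), some irreducible tempered $\pi$ has a vector $v\neq0$ that transforms by this character. This gives a $T$-datum for $\pi$. Let $\chi$ be trivial on $U^j$, and let $t$ represent it at level $j$. Then $\pi(1+t\beta^{-1})v=\psi(nt)v$ and $t^n+x\in xU^j$. Lemma \ref{lem:twist} gives $\gamma_\pi(\chi)\chi(x)=\gamma_\pi(1)$. For $\phi=\mathbf 1_{U^j}$, the left side of \eqref{knapp} is thus $\vol(U^j)$, which lies between $1/L$ and $2/L$.

\emph{Archimedean case.} Let $T\to\infty$ and $\Lambda=T^{n/(n+1)}$. Choose $\beta_j=Te^{2\pi ij/n}+O(1)$ for $1\leq j\leq n$, with $\Im\beta_j\in\frac12\BZ$, so that the set of the $\beta_j$ is stable under conjugation. Let $\mu_j$ be the unitary character of $\BC^\times$ with $w(\mu_j)=\beta_j$. Over $\BC$, let $\pi$ have parameter $\bigoplus\mu_j$. Over $\BR$, take $|\cdot|^{i\beta_j}$ for each real $\beta_j$, and $\Ind\,\mu_j$ for each conjugate pair. Put $x=\prod_j(\beta_j/2\pi)$. Then $L\asymp\Lambda^\kappa$.

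For unitary $\mu$ with $|w(\mu)|\to\infty$, Stirling's formula gives
\[
\gamma(\mu)=\zeta\,\mu^{-1}\big(w(\mu)/2\pi\big)\,e^{i\tr w(\mu)}+o(1).
\]
Here $\zeta=1$ over $\BC$, and $\zeta=e^{\pm\pi i/4}$ over $\BR$, according to the sign of $w(\mu)$. Let $\chi\in X$, with $\chi(-1)=1$ if $F=\BR$, and suppose that $w=w(\chi)$ satisfies $|w|\leq\Lambda$. Uniformly in such $\chi$ we obtain $\gamma_\pi(\chi)\chi(x)/\gamma_\pi(1)=e^{-i\tr\Theta(w)}+o(1)$, where
\[
\Theta(w)=\sum_j\Big((\beta_j+w)\log\Big(1+\frac w{\beta_j}\Big)-w\Big)=\sum_{l\geq1}\frac{(-1)^{l-1}w^{l+1}}{l(l+1)}\sum_j\beta_j^{-l}.
\]
For $l<n$ the inner sum is $O_n(T^{-l-1})$. For $l=n$ it is $nT^{-n}(1+o(1))$. The terms with $l>n$ add up to $O_n(\Lambda/T)$. Hence $|\Theta(w)|\leq\frac1{n+1}+o(1)$. So for large $T$, the real part of $\gamma_\pi(\chi)\chi(x)/\gamma_\pi(1)$ is at least $\frac12$.

Fix a real even $\varphi\in\CC_c^\infty(F)$ with $|\varphi|\leq1$, such that at least nine tenths of the mass of $\hat\varphi^2$ lies in the unit ball. Define $\phi$, supported near $1$, by $\phi(e^u)=\varphi(\Lambda u)$. Then $\CM\phi(\chi)^2$ is a positive constant times $\Lambda^{-2\kappa}\hat\varphi(w(\chi)/\Lambda)^2$. Since $|\gamma_\pi|=1$, this proves \eqref{knapp} over $\BC$. Over $\BR$, the average of the integrals for $x$ and $-x$ involves only the even characters, so \eqref{knapp} holds for one of them.
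\end{proof}

\begin{proof}[Proof of Part (5)]
By \eqref{pair}, the integral in \eqref{knapp} equals
\[
\iint k(xyy')\phi(y)\phi(y')\ud^\times y\ud^\times y'=\int\CF_{\pi,\psi}(\phi)(xy')\phi(y')\ud^\times y'.
\]
The first expression shows that $|k(x')|\gg L$ at some point with $\frac14|x|_F\leq|x'|_F\leq4|x|_F$. This is the lower bound. Next suppose that the inequality of Part (3) holds with an exponent $\theta'$ and a constant independent of $\pi$. By H\"older's inequality, the second expression is $O_{F,n,p,\theta'}(L^{(n+1)\theta'-2/p})$. Comparison with \eqref{knapp} gives $(n+1)\theta'\geq\frac2p-1$.
\end{proof}

\end{document}
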